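# Almost no lens space embeds in a fixed definite 4-manifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds and embeddings are smooth, and $0<q<p$ are coprime. For $n\ge1$, call $L(p,q)$ **$n$-embeddable** if it embeds in a closed, connected, oriented, definite 4-manifold with $b_1=0$ and $b_2\le n$, for example in $\#^n\mathbb{CP}^2$. Write $p/q=[a_1,\dots,a_r]=a_1-1/(a_2-\cdots)$ with all $a_i\ge2$.

Sasahira [S] proved that if $p\equiv1\pmod{16}$ is prime, then $L(p,2)$ does not split $\mathbb{CP}^2\#\mathbb{CP}^2$ into two simply connected non-spin pieces with $b^+=1$. The best related results are these.

* Every lens space embeds in some $\#^n\mathbb{CP}^2$ (Edmonds–Livingston [EL]). For locally flat topological embeddings, $n=8$ always suffices (Edmonds [E]).
* If all $a_i\ge6$, then $L(p,q)$ is not $r$-embeddable (Aceto–Park [AP]).
* Aceto–McCoy–Park [AMP] and Fung–Park [FP] characterised, by forbidden patterns, the lens spaces whose negative definite fillings all have $b_2\ge r$, respectively $b_2\ge r-1$. The first of these results already recovers Sasahira's theorem.
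* For $n=1$, Lisca's classification [L] of lens spaces bounding rational balls applies, and Carfora [C] gave further obstructions. Golla–Owens [GO] embedded $L(m^2,mj-1)$ in $\mathbb{CP}^2$ for all coprime $0<j<m$ with $m$ odd.
* Families of splittings of $\mathbb{CP}^2\#\mathbb{CP}^2$, and of fillings with $b_2=1$, appear in [TY, B, JPP].

There are about $3N^2/\pi^2$ pairs $(p,q)$ with $p\le N$. For $n\ge2$ I know of no earlier structure theorem for the $n$-embeddable ones, and of no earlier bound $O(N^{2-\delta})$ for their number. We prove a structure theorem for every $n$ and find the exact growth exponent. The letter $C$ and all implied constants are absolute unless subscripted.

**Theorem A.**

1. For $N\ge16$, the number $\mathcal N_n(N)$ of pairs with $p\le N$ and $L(p,q)$ $n$-embeddable satisfies
$$N/C\le \mathcal N_n(N)\le N\exp\big(C\sqrt{n\log N}\,\log\log N\big).$$
The lower bound is realised in $\mathbb{CP}^2$. So for each fixed $n$, the number of lens spaces of order at most $N$ that embed in $\#^n\mathbb{CP}^2$ is $N^{1+o(1)}$.
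2. For every $p$, only $O_n\big(p(\log p)^{-1/3}\big)=o(\varphi(p))$ values of $q$ give an $n$-embeddable lens space.
3. For a set of pairs $(p,q)$ of density one, the least $n$ such that $L(p,q)$ embeds in $\#^n\mathbb{CP}^2$ satisfies
$$\frac{\log p}{C(\log\log p)^2}\le n\le \log p\,(\log\log p)^2 .$$

Sasahira's theorem excludes $q=2$ for certain primes. By part 2, almost every $q$ is excluded for every large $p$. By part 1, for any $\varepsilon>0$, all but $p^\varepsilon$ values of $q$ are excluded for almost all primes $p$.

To state the structure theorem, put
$$w(p,q)=\mathsf R^{a_1-2}\,\mathsf L\,\mathsf R^{a_2-2}\,\mathsf L\cdots\mathsf L\,\mathsf R^{a_r-2}.$$
Let $\bar u$ be the word $u$ with $\mathsf L$ and $\mathsf R$ exchanged. A *run* is a maximal subword in one letter. Let $c_1,\dots,c_t$ be the run lengths of $w=w(p,q)$, and put $T(y)=\#\{i:c_i\ge y\}$. It is classical [R, PP] that $w(p,p-q)=\bar w$, and that $p/\max(q,p-q)$ has ordinary continued fraction $[1;c_1,\dots,c_t,1]$.

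Given finitely many words, cut them into pieces and match some of the pieces in disjoint pairs. A piece $u$ may be matched only with $\bar u$ or the reverse of $\bar u$, and each unmatched piece must be a power of one letter. Let $\kappa$ be the least possible number of pieces.

**Theorem B.** If $L(p,q)$ is $n$-embeddable and $100\le A\le B$, then
$$\kappa(w)\le C\Big(nA+n\log B+\frac{T(A/2)}A+T(B)\Big).$$
In particular $\kappa(w)=O(\sqrt{n\log p})$ and $\kappa(w)=O(n\max c_i)$.

We also give an explicit statement that contains Sasahira's theorem. Its proof is a short lattice argument of a standard kind.

**Theorem C.** If $q$ is not a perfect square and $p>(q+1)^2$, then $L(p,q)$ is not 2-embeddable.

This bound is sharp for every even non-square $q$, because $L((q+1)^2,q)$ embeds in $\mathbb{CP}^2$ by [GO]. We do not obtain a full classification. For instance, these theorems do not decide the case $q=1$.

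Applying Donaldson's theorem to both orientations, and computing $\sum(a_i-3)$ coordinate by coordinate, are ideas of Lisca [L]. The new ingredients are a triangulated surface built from the lattice embedding (§4) and an analysis of long runs scale by scale (§5).

## 2. Linear systems

A **linear system** of **corank** $k$ is a set $V\subset\mathbb Z^{|V|+k}$ indexed by the vertices of a disjoint union of paths, such that each *weight* $v^2$ is at least 2, adjacent vertices have product $-1$, and all other pairs are orthogonal. Its Gram matrix is the graph Laplacian plus $\operatorname{diag}(v^2-\deg v)$, so it is positive definite. The determinant of a path strictly exceeds that of any proper subpath, the empty path having determinant 1. Let $\gamma$ be the number of paths.

Each path has a word: write $\mathsf R^{v^2-2}$ for each vertex and $\mathsf L$ for each edge. This defines $\kappa(V)$.

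Reversing a word does not change $\kappa$. Cutting a word in two changes $\kappa$ by at most 2, since we can cut the affected piece and its partner. Removing a word that is a power of a letter changes $\kappa$ by at most 1, since the partners of its pieces are also powers. Hence deleting a vertex changes $\kappa(V)$ by $O(1)$.

**Lemma 1.** If $L(p,q)$ is $n$-embeddable, there are connected linear systems with words $w$ and $\bar w$ whose coranks satisfy $k+\bar k\le n$.

*Proof.* Orient the 4-manifold to be negative definite. Since $b_1=0$, the lens space separates it into two negative definite pieces, whose second Betti numbers $k,\bar k$ have sum at most $n$. Cap off the pieces with the negative definite linear plumbings for $p/q$ and $p/(p-q)$. By Donaldson's theorem [D], which needs no hypothesis on $\pi_1$, the resulting closed definite manifolds have diagonalisable forms. The suitably oriented plumbing spheres give the two systems. ∎

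Call the coordinate vectors **columns**. A column $e$ *meets* $v$ if $e\cdot v\ne0$.

An $\mathsf L$-run of length $\ell\ge5$ has *ends* $u_0,u_\ell$ and *interior vertices* $u_1,\dots,u_{\ell-1}$ of weight 2. Up to signed permutations, a path of at least four vectors of weight 2 has only the standard embedding. So we may write $u_i=e_i-e_{i+1}$ for $0<i<\ell$. Call $E=\{e_1,\dots,e_\ell\}$ a **block**, with ends $u_0,u_\ell$ and *middle* columns $e_2,\dots,e_{\ell-1}$. Put $\mathbf 1_E=\sum e_i$. A vertex $v$ not interior to this run restricts on $E$ to
$$\lambda\mathbf 1_E-e_1\ \ (v=u_0),\qquad \lambda\mathbf 1_E+e_\ell\ \ (v=u_\ell),\qquad\lambda\mathbf 1_E\ \ (\text{otherwise}),\tag{1}$$
for some integer $\lambda$. Say that $v$ **uses** $E$ if $\lambda\ne0$. This restriction has square at least $\lambda^2(\ell-1)$. In particular, distinct blocks are disjoint.

**Proof of Theorem C.** Write $p=\ell q+s$ with $0<s<q$, and $q/s=[b_1,\dots,b_h]$. By induction on $\ell$,
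$$p/(p-q)=[\underbrace{2,\dots,2}_{\ell-1},b_1+1,b_2,\dots,b_h].$$
If $s=1$, then $h=1$, $b_1=q$ and $\ell\ge q+3$. Otherwise all $b_i\le q-1$ and $\ell\ge q+2$. In both cases $\ell\ge5$ and all weights are at most $\ell-2$.

Suppose this path is realised with corank $\bar k$. The initial 2's occupy $\ell$ columns, and every other vertex has $\lambda=0$ there, as in (1). Deleting these columns embeds the path $[b_1,\dots,b_h]$, of determinant $q$, in $\mathbb Z^{h+\bar k-1}$. As $q$ is not a square, $\bar k\ge2$.

If $L(p,q)$ were 2-embeddable, the other piece in Lemma 1 would therefore have $b_2=0$. Reversing its orientation would realise the same path with corank 0, a contradiction. ∎

Now let $\mathcal E$ be a set of blocks of a linear system. Let $\mathcal R$ be a set of vertices of weight at least 3 that contains every user of these blocks. Discard $\mathcal R$ and the interior vertices of the runs of $\mathcal E$. In the remaining vertices, set the coordinates in the blocks of $\mathcal E$ to zero.

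By (1), products of distinct vectors are unchanged, and a weight drops by one for each block of $\mathcal E$ of which the vertex is an end. We obtain mutually orthogonal paths, called **segments**. Each segment has all weights at least 2, or is a single vector of weight 1. So the segment vectors are independent. If $W$ is the real span of the segments and of the columns of $\mathcal E$, counting dimensions gives
$$0\le\dim W^\perp=k+|\mathcal R|-|\mathcal E|.\tag{2}$$
In particular, at most $k$ blocks are used by no vertex.

## 3. Light columns

Put $m(e)=\sum_{v\in V}(e\cdot v)^2$, and call $e$ **light** if $m(e)\le2$.

**Lemma 2.** All but $O(k+\gamma)$ light columns are middle columns of unused blocks.

*Proof.* We repeatedly use that, after a set $J$ of columns is deleted, the Gram matrix is positive semidefinite of rank at most $|V|+k-|J|$.

Call a column with $m=2$ an *edge column* if it meets two adjacent vertices with opposite signs. Call the other columns with $m=2$ *chords*.

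*Step 1: at most $k$ of the $\mathsf L$-runs contain the edge of an edge column.* Delete one edge column for each such run. This cuts the corresponding edges and leaves each $v^2-\deg v$ unchanged. Every resulting component contains an end of an original path or a vertex of original weight at least 3. So the Gram matrix is still positive definite, and at most $k$ columns were deleted.

*Step 2: a family of chords, no two meeting a common vertex, has $O(k+\gamma)$ members.* We can join two paths by a new vertex $f-f'$ in two new columns, adding $-f$ and $f'$ to the two ends being joined. This raises the corank by one and preserves chords. So assume that $V=\{v_1,\dots,v_r\}$ is connected. Let the $i$-th chord meet the vertices numbered $\alpha_i<\beta_i$, where $\alpha_1<\alpha_2<\cdots$.

First delete the chords with $\beta_i<\alpha_{i+1}$. Their intervals are disjoint. We claim that a null vector $z$ of the new Gram matrix with $z_1=0$ vanishes. Suppose $z_1=\dots=z_\alpha=0$. If no deleted chord starts at $\alpha$, then row $\alpha$ gives $z_{\alpha+1}=0$. Otherwise let $(\alpha,\beta)$ be that chord, and $\epsilon$ the product of its two entries. The rows strictly between $\alpha$ and $\beta$ give $z_\beta=dz_{\alpha+1}$, where $d$ is the determinant of $v_{\alpha+1},\dots,v_{\beta-1}$. Row $\alpha$ then gives $(1+\epsilon d)z_{\alpha+1}=0$. Either $d\ge2$, or $\beta=\alpha+1$ and $\epsilon=d=1$. So $z_{\alpha+1}=0$, which proves the claim. The rank is thus at least $r-1$, and there are at most $k+1$ such chords.

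Next, starting again from $V$, take $s$ indices $i$ of the same parity with $\alpha_{i+1}<\beta_i$. For each, delete the chords $i$ and $i+1$ and the vertex numbered $\alpha_{i+1}$. The path falls into $s+1$ intervals. In the graph of nonzero off-diagonal Gram entries, each interval but the last has exactly one edge to a later interval, created by deleting chord $i$. So this graph is a tree.

Change signs to make the off-diagonal entries nonpositive. Perron–Frobenius then shows that the nullity is at most 1. Hence $r-s-1\le r+k-2s$, that is, $s\le k+1$. Altogether the family has at most $3k+4$ members.

*Step 3.* Form a set $F$ of $O(k+\gamma)$ vertices as follows. Take those met by a maximal family as in Step 2. For each run in Step 1, add all its vertices if $\ell\le4$, and add $u_1,u_{\ell-1}$ if $\ell\ge5$.

Let $J$ be the set of light columns other than middle columns of unused blocks. A middle column of a used block is not light, so every column in $J$ with $m=2$ meets $F$. Deleting $F$ and $J$ therefore leaves all products between the remaining distinct vertices unchanged. Their graph has at most $\gamma+|F|$ paths, and each contributes nullity at most 1. Thus $|V|-2|F|-\gamma\le|V|+k-|J|$, and $|J|=O(k+\gamma)$. ∎

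## 4. The surface of a linear system

Write $x^+=\max(x,0)$. The **excess** of $V$ is $X(V)=\sum_e(m(e)-3)^+$.

**Proposition 3.** $\kappa(V)=O(Q)$, where $Q=k+\gamma+X(V)$.

*Proof.* The columns with $m\ge4$ meet at most $4X(V)$ vertices. Delete these vertices. The new system has $O(Q)$ unused blocks, by (2). For each, delete its interior vertices and middle columns. This cuts out one power of $\mathsf L$, and raises the corank and the number of paths by one.

These operations change $\kappa$ by $O(Q)$. By Lemma 2, we may therefore assume that $k,\gamma=O(Q)$, that there are $O(Q)$ light columns, and that every other column has exactly three nonzero entries, each $\pm1$.

*Construction.* For each column with $m=3$, take a triangle whose corners are labelled by the three vertices the column meets. For each pair $\{u,v\}$, glue the sides labelled $\{u,v\}$ in pairs, respecting labels and leaving at most one side unglued. The result is a compact surface $\Sigma$, possibly disconnected or non-orientable.

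Unless a light column meets both $u$ and $v$, a side labelled $\{u,v\}$ remains unglued exactly when $u\cdot v$ is odd, that is, when $u$ and $v$ are adjacent. So the number $\tau$ of triangles and the number $\sigma$ of boundary sides both equal $|V|+O(Q)$. There are also $\sigma$ boundary vertices. If $\iota$ is the number of interior vertices, then
$$\chi(\Sigma)=\iota+\sigma-\tfrac12(3\tau+\sigma)+\tau=\iota+O(Q).\tag{3}$$

*Bounding the topology.* Call $v\in V$ *ordinary* if it has two neighbours and meets no light column. All but $O(Q)$ elements of $V$ are ordinary. An ordinary $v$ labels exactly one boundary vertex, and the two boundary sides there correspond to the two edges at $v$. So only $O(Q)$ boundary vertices have non-ordinary labels. Every boundary circle contains such a vertex, because the graph of $V$ has no cycle. Hence there are $O(Q)$ boundary circles.

Deleting the columns that belong to closed components of $\Sigma$ leaves the off-diagonal Gram entries unchanged modulo 2. The resulting matrix has rank at least $|V|-\gamma$ over $\mathbb F_2$, so there are at most $k+\gamma$ such columns. Thus $\Sigma$ has $O(Q)$ components. Each has $\chi\le2$, so (3) gives $\iota=O(Q)$.

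Call a vertex of $\Sigma$ *plain* if its label is ordinary and labels no other vertex of $\Sigma$. All but $O(Q)$ vertices are plain. A plain vertex labelled $v$ lies on the boundary and has exactly $v^2\ge2$ corners.

Let $\tau_i$ count the triangles with $i$ boundary sides. A triangle with at least two boundary sides has a vertex with only one corner, so $\tau_2+\tau_3=O(Q)$. Since $\tau-\sigma=\tau_0-\tau_2-2\tau_3$, also $\tau_0=O(Q)$.

The triangles with exactly one boundary side form strips, glued along their interior sides. A maximal strip either ends on the $O(Q)$ other triangles or is a whole component. In the latter case, cut it open along an interior side. There are $O(Q)$ strips.

*Reading the words.* Walk around each boundary circle and each interior vertex. Write $\mathsf L$ for each boundary side, and $\mathsf R$ for each corner between two interior sides. This gives $O(Q)$ cyclic words.

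Each triangle of a strip contributes $\mathsf L$ along one side of the strip and $\mathsf R$ along the other. So the two sides of a strip read $u$ and $\bar u$, up to reversal. The triangles outside strips contribute $O(Q)$ letters. Hence the cyclic words can be cut into $O(Q)$ pieces, each of which is matched or is a single letter.

At a plain vertex labelled $v$ we read $\mathsf R^{v^2-2}$. So the stretches of consecutive plain vertices read the same in $\Sigma$ as in $V$, up to reversal. In both collections, what remains consists of $O(Q)$ powers of letters. The stability properties of $\kappa$ from §2 now give $\kappa(V)=O(Q)$. ∎

## 5. Proof of Theorem B

Put $D=nA+n\log B+T(A/2)/A+T(B)$. Let $V$ be one of the two systems of Lemma 1, with corank $k$. We choose which one in §5.2. We will delete $O(D)$ vertices so that the excess becomes $O(D)$.

### 5.1. Cutting at a threshold

Fix an integer $y\ge100$. Let $\mathcal E$ consist of the blocks of size at least $y$, and $\mathcal R$ of the vertices of weight at least $y-1$. Form the segments and the space $W$ as in §2.

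Write $T=T_{\mathsf L}+T_{\mathsf R}$ according to the letter of the run in the word of $V$, and put $\rho(y)=T(y-6)-T(y)$. Applying (2) to the *other* system of Lemma 1 gives $T_{\mathsf R}(y-3)\le\bar k+T_{\mathsf L}(y-6)$. Therefore
$$\dim W^\perp=k+T_{\mathsf R}(y-3)-T_{\mathsf L}(y)\le n+\rho(y).\tag{4}$$

Call the elements of $\mathcal R\cup\mathcal E$ **markers**. They correspond to runs, so they are linearly ordered. Two consecutive markers bound a **gap** $g$, which contains one segment or is empty. Let $d(g)$ be its determinant. We have $d(g)=1$ in exactly two cases:

* $g$ is empty, and at least one of its markers is a vertex;
* $g$ contains a single vector of weight 1, and both its markers are blocks.

Let $\{s^*\}$ be the basis dual to the segment vectors $\{s\}$ in their span. By Cramer's rule, an end $s$ of a segment satisfies $|s^*|\le1$, with strict inequality unless the segment has determinant 1. The duals of the two ends of a segment of determinant $d$ have product $1/d$.

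Call $\mathcal V\subset\mathcal R$ **simple** if each member uses at most one block of $\mathcal E$, with $\lambda=\pm1$, and no two members use the same block of $\mathcal E$. A member *owns* at most two markers: itself and the block it uses. Write $v=v^{\mathcal E}+v^S+v^\perp$ for the orthogonal decomposition along the columns of $\mathcal E$, the segments, and $W^\perp$.

**Lemma 4.** Let $\mathcal V$ be simple, and let $v\in\mathcal V$.

(a) $v^{\mathcal E}$ is the sum of $\pm\mathbf 1_E$, if $v$ owns a block $E$, and of one signed column for each block of $\mathcal E$ having $v$ as an end.

(b) $v^S=\sum\pm s^*$, with one term for each place where a segment end $s$ abuts a marker owned by $v$. There are at most four terms.

(c) For $v'\in\mathcal V\setminus\{v\}$, we have $v^\perp\cdot v'^\perp=\sum\pm1/d(g)$, summed over the gaps joining a marker of $v$ to a marker of $v'$.

(d) All but at most $5(n+\rho(y))$ members of $\mathcal V$ lie in $W$.

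*Proof.* Part (a) is (1).

For (b), let the segment vector $s$ come from the vertex $u$, so that $v\cdot s=v\cdot u-v\cdot u^{\mathcal E}$. The first product is $-1$ if $u$ is adjacent to $v$, and 0 otherwise. The second is $\pm1$ if $u$ is an end of the block owned by $v$, and 0 otherwise.

For (c), expand $v^\perp\cdot v'^\perp=v\cdot v'-v^{\mathcal E}\cdot v'^{\mathcal E}-v^S\cdot v'^S$. By (a) and (b), the three terms account respectively for the empty vertex–vertex gaps, the empty vertex–block gaps, and the nonempty gaps.

By (c), each $v^\perp$ is orthogonal to all but at most four of the others. So some fifth or more of the nonzero ones are pairwise orthogonal, and (4) gives (d). ∎

### 5.2. Pairing heavy vertices with blocks

The vertices with $y-1\le v^2<3y/2$ form a simple set. Indeed, using two blocks of $\mathcal E$, or one with $|\lambda|\ge2$, forces $v^2\ge2(y-1)$. If two such vertices used the same block, its middle columns would contribute at least $y-2$ in absolute value to their product. The other columns would contribute less than $y/2+2$, which is impossible.

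If such a vertex lies in $W$, then Lemma 4(a),(b) and $v^2\ge99$ give
$$v=\pm\mathbf 1_E+z,\qquad |E|\ge y,\qquad z^2\le2+4^2=18.\tag{5}$$

For each $i\ge0$, choose an integer $y_i\in[1.2^iA,\,1.2^{i+1}A)$ minimising $\rho$. Each of these intervals contains at least $A/6$ integers, and each run is counted by at most six values of $\rho$. So
$$\sum_i\rho(y_i)\le 36\,T(A/2)/A,\qquad y_{i+1}<\tfrac32y_i .$$
Apply Lemma 4(d) at the $O(\log B)$ thresholds $y_i<B+3$. At most $T(B)$ vertices have weight at least $B+2$. Hence all but $O(D)$ vertices of weight at least $y_0-1$ have the form (5) with $y=y_0$.

**From now on $y=y_0$.** This number is the same for $w$ and $\bar w$. The quantity
$$\Phi=\sum_{\mathsf R\text{-runs}}\min(c_i,y)-\sum_{\mathsf L\text{-runs}}\min(c_i,y)$$
changes sign when the letters are exchanged. Choose $V$ so that $\Phi\le0$.

The vertices of $\mathcal R$ of the form (5) make up a simple set. Indeed, $z$ has at most 18 nonzero coordinates, and two such vertices with the same $E$ would have product at least $|E|-54$ in absolute value. Call those lying in $W$ **good**, and write $E_v$ for the block of a good vertex $v$.

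By Lemma 4(d), all but $O(D)$ vertices of $\mathcal R$ are good. By (2), all but $O(D)$ blocks of $\mathcal E$ have the form $E_v$.

### 5.3. Neighbouring pairs are aligned

Take the path whose nodes are the markers and whose edges are the gaps. Identify each good $v$ with $E_v$, and call the resulting node *paired*. We obtain a connected multigraph with degrees at most 4.

All but $O(D)$ nodes are paired, have degree 4, and have only paired neighbours. By Lemma 4(c), such a node is joined to each neighbour other than itself by at least two gaps. It therefore has at most two such neighbours. Call it *regular* if it has exactly two.

In a connected simple graph with degrees at most 4, the number of nodes of degree below 2 is at most two plus twice the number of nodes of degree above 2. So all but $O(D)$ nodes are regular. The regular nodes form $O(D)$ paths with doubled edges. They form no cycle, since the graph is connected and the node of the first marker is not regular.

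Call a regular node *straight* if each of its two markers has one gap leading to each neighbour. Otherwise each of its markers has both gaps leading to the same neighbour.

Each path of regular nodes contains at most one non-straight node. If not, take two with only straight nodes between them. The gaps between them form a nonempty set in which every marker occurs zero or two times. This is impossible, because the markers are linearly ordered.

Let $\mathcal P$ be the set of good vertices whose node is straight and has straight neighbours. We have shown that $|\mathcal R\setminus\mathcal P|=O(D)$.

Put $V'=V\setminus(\mathcal R\setminus\mathcal P)$, in the same ambient lattice. From now on $m(e)$ and $X$ refer to $V'$.

**Lemma 5.** Every $v\in\mathcal P$ satisfies $v^2\le|E_v|+3$. If $\mathcal Y\subset\mathcal P$ is the set where equality holds, then $X\ge\frac54|\mathcal Y|$.

*Proof.* The node of $v$ has four distinct gaps. By Lemma 4(a),(b), $v^2-|E_v|$ is a sum of four contributions. A nonempty gap contributes $|s^*|^2$, where $s$ is its end at this node. An empty gap contributes 1 if it joins $v$ itself to a block, and 0 otherwise.

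The two gaps leading to one neighbour have equal determinants, by Lemma 4(c). If this determinant exceeds 1, each contributes less than 1. If it equals 1, they contribute exactly 1 in total. Indeed, both nodes are straight, so the two gaps are either vertex–vertex and block–block, or vertex–block and block–vertex.

Hence the integer $v^2-|E_v|$ is at most 3, and equality requires all four determinants to exceed 1.

For $v\in\mathcal Y$ we therefore have $v=\pm\mathbf 1_{E_v}+x_v$, where
$$x_v=\pm s_1^*\pm s_2^*\pm s_3^*\pm s_4^*=\pm f_1\pm f_2\pm f_3 .$$
Here the $s_i$ lie in four distinct segments, $|s_i^*|<1$, and the $f_j$ are distinct columns outside the blocks of $\mathcal E$.

Put $\mu(f)=\sum_s(f\cdot s)^2$, summed over all segment vectors. Since $|f_j\cdot x_v|=1>|s_i^*|$, each $f_j$ meets at least two of the four segments. So $\mu(f_j)\ge2$.

Some $f_j$ meets two of the four vectors $s_i$, say $s_1$ and $s_2$, because each $x_v\cdot s_i$ is nonzero. If this column had $\mu=2$, its projection to the span of the segments would be $\pm s_1^*\pm s_2^*$. Then $|s_1^*|^2+|s_2^*|^2\le1$ and $x_v^2<3$, a contradiction. Moreover $\sum_j\mu(f_j)\equiv\sum_sx_v\cdot s\equiv0\pmod 2$. So either some $\mu(f_j)\ge4$, or two of the $\mu(f_j)$ equal 3.

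Let $h(f)$ be the number of $v\in\mathcal Y$ with $f\cdot x_v\ne0$. Each such $v$ needs two segments meeting $f$, and each segment serves at most two such $v$. So $h(f)\le\mu(f)$. Also $m(f)\ge\mu(f)+h(f)$. Therefore
$$X\ge\sum_{v\in\mathcal Y}\ \sum_{f:\,f\cdot x_v\ne0}\frac{\mu(f)+h(f)-3}{h(f)} .$$
The fraction is at least $0$, $1$ and $5/4$ when $\mu=2$, $\mu=3$ and $\mu\ge4$ respectively. So each inner sum is at least $5/4$. ∎

### 5.4. Bounding the excess

The word of $V$ has $|V|-1$ letters $\mathsf L$. Using this and Lemma 5,
$$\sum_e(m(e)-3)\le\sum_{v\in V'}(v^2-2)-(|V|-1)\le\sum_{v\notin\mathcal R}(v^2-2)+\sum_{v\in\mathcal P}|E_v|+|\mathcal Y|-\sum_{\mathsf L\text{-runs}}c_i .$$

Apply Lemma 2 to $V'$. All but $O(D)$ light columns have $m=2$ and are middle columns of blocks of $V$ that no vertex of $V'$ uses. Those of these blocks that lie in $\mathcal E$ are not among the $E_v$ with $v\in\mathcal P$. Let $\mathcal U$ be the set of the others, which have size less than $y$. Applying (2) to $\mathcal E\cup\mathcal U$ and $\mathcal R$ gives $|\mathcal U|\le k+|\mathcal R|-|\mathcal E|$. Hence
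$$\sum_e(3-m(e))^+\le\sum_{E\in\mathcal E}|E|-\sum_{v\in\mathcal P}|E_v|+y\big(k+|\mathcal R|-|\mathcal E|\big)+O(D).$$

Add the two inequalities, and note that
$$\sum_{v\notin\mathcal R}(v^2-2)+y|\mathcal R|\le\sum_{\mathsf R\text{-runs}}\min(c_i,y)+3\rho(y).$$
We obtain
$$X\le\Phi+3\rho(y)+yk+|\mathcal Y|+O(D)\le\tfrac45X+O(D).$$
So $X=O(D)$. Proposition 3 gives $\kappa(V')=O(D)$, and therefore $\kappa(w)=\kappa(\bar w)=O(D)$.

It remains to check the two special cases. For the second, take $A=B=100\max c_i$. For the first, note that $t=O(\log p)$ and $\prod c_i\le p$. If $n>\log p$, use $\kappa\le t$. Otherwise take $A=100+\sqrt{(\log p)/n}$ and $B=e^A$. ∎

## 6. Proof of Theorem A

For a sequence $U$ of positive integers, let $Z(U)$ be the ordered product of the matrices $\begin{pmatrix}c&1\\1&0\end{pmatrix}$ over the entries $c$ of $U$. This matrix determines $U$, and reversing $U$ transposes it. Its largest entry is the top left one, the continuant $K(U)$. We have
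$$p=K(1,c_1,\dots,c_t,1),\qquad K(U)K(U')\le K(UU')\le2K(U)K(U').$$
A sequence $(c_i)$ comes from at most two pairs $(p,q)$.

**Patterns.** Suppose $3\kappa(w)\le M$. In an optimal cutting of $w$, single out each run that contains the first or last letter of a piece. This divides $(c_1,\dots,c_t)$ into at most $M$ intervals. Each interval is a single entry, or is matched with another interval equal to it or to its reverse.

The *pattern* records the number of intervals, the matching and the reversals. There are at most $(2M+2)^M$ patterns. The *variables* of a pattern are its unmatched entries $c$, of *cost* $c$, and one sequence $U$ for each matched pair, of cost $K(U)^2$. The product of the costs lies between $p/2^{M+1}$ and $p$.

A variable has at most $2z$ values of cost at most $z$, since a rational number has at most two continued fractions. So the reciprocals of its costs up to $N$ sum to $O(\log N)$. Consequently, for $z\le N$, the number of ways to assign values to any given set of the variables, with product of costs at most $z$, is at most
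$$z\,(C\log N)^M.\tag{6}$$

**Part 1.** The upper bound is trivial if $n>\log N$. Otherwise Theorem B allows $M=O(\sqrt{n\log N})=O(\log N)$. Then (6) gives
$$\mathcal N_n(N)\le2(2M+2)^MN(C\log N)^M\le N\exp\big(O(M\log\log N)\big).$$
The embeddings of [GO] give $\sum\varphi(m)\ge N/C$ pairs, where the sum is over odd $m$ with $3\le m\le\sqrt N$. Each lens space arises from at most four pairs.

**A tail estimate.** Fix $p\ge3$ and $y\ge1$. The following estimate is standard:
$$\sum_qT(y)=O\big(p\log p/y\big).\tag{7}$$
To prove it, suppose $c_i\ge y$. At the cost of a factor 4, using $q\mapsto p-q$ and reversal of the sequence, we may assume that $q>p/2$ and $x=K(1,c_1,\dots,c_{i-1})\le\sqrt{p/y}$. Then $q/p$ has a convergent $a/x$ with $1\le a\le x$ and $|q/p-a/x|\le1/(yx^2)$. For each $x$ there are at most $x\big(1+2p/(yx^2)\big)\le3p/(yx)$ such $q$. Summing over $x$ gives (7).

**Part 2.** Let $p$ be large, and put $A=(\log p)^{4/9}$ and $B=(\log p)^2$. By (7), all but $O(p(\log p)^{-1/3})$ values of $q$ satisfy $T(A/2)\le A^2$ and $T(B)=0$. For the $n$-embeddable ones among these, Theorem B allows $M=\lceil C_n(\log p)^{4/9}\rceil$.

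Some variable has cost in $[x,2x)$, where $x$ is a power of 2 with $p^{1/M}/8\le x\le p$. Fix the pattern, this variable, and $x$. By (6), the other variables have at most $(p/x)(C\log p)^M$ assignments. We claim that each assignment leaves $O(x^{5/6})$ values for the chosen variable.

If it is a single entry, there is at most one value, because $p$ is strictly increasing in that entry.

If it is a sequence $U$, then $Z=Z(U)$ has entries at most $\sqrt{2x}$ and satisfies
$$\det Z=\pm1,\qquad f(Z)=p,$$
where $f$ is a quadratic form with nonnegative coefficients. The form $f$ is not identically $p$ on either quadric $\det Z=\pm1$. Otherwise homogeneity would give $f=\pm p\det$, which has a negative coefficient. These quadrics are irreducible and contain no plane, since their projective closures are smooth quadric threefolds. So $Z$ lies on one of at most eight irreducible surfaces, each of degree between 2 and 4.

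Pila [P] proved that an irreducible surface of degree $d$ in affine 4-space has $O_{d,\varepsilon}(H^{1+1/d+\varepsilon})$ integer points of height at most $H$, uniformly in the surface. Taking $\varepsilon=1/6$ proves the claim.

Summing over patterns, variables and $x$, we find at most
$$p\,\exp\Big(O(M\log\log p)-\frac{\log p}{6M}\Big)=O_n(p/\log p)$$
further values of $q$. Since $p/\varphi(p)=O(\log\log p)$, part 2 follows.

**Part 3.** Take $n=\lfloor\delta\log N/(\log\log N)^2\rfloor$ with $\delta>0$ a small absolute constant. Part 1 gives $\mathcal N_n(N)\le N^{3/2}$, which proves the lower bound.

The union of the two definite plumbings bounded by $\pm L(p,q)$ is, up to orientation, a connected sum of copies of $\mathbb{CP}^2$ (see [OS, Lemma 3.1]). The number of copies is $2+\sum c_i$. By (7), all but $O(p/\log p)$ values of $q$ have every $c_i<(\log p)^2$. For these, $\sum c_i=\sum_{1\le y\le(\log p)^2}T(y)$, and by (7) the total over all such $q$ is $O(p\log p\log\log p)$.

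So $2+\sum c_i\le\log p\,(\log\log p)^2$ for all but $O(p/\log\log p)$ values of $q$. Summed over $p\le N$, the exceptions number $o(N^2)$. ∎

## References

[AMP] P. Aceto, D. McCoy, J. Park, *Definite fillings of lens spaces*, arXiv:2208.02586.

[AP] P. Aceto, J. Park, *Embedding lens spaces in definite 4-manifolds*, arXiv:1903.01260.

[B] W. Ballinger, *Configurations of spheres in $\#^n\mathbb{CP}^2$*, arXiv:2209.12851.

[C] G. Carfora, *On lens spaces which may embed in the complex projective plane*, arXiv:2610.40957.

[D] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987), 397–428.

[E] A. Edmonds, *Homology lens spaces in topological 4-manifolds*, Illinois J. Math. 49 (2005), 827–837.

[EL] A. Edmonds, C. Livingston, *Embedding punctured lens spaces in four-manifolds*, Comment. Math. Helv. 71 (1996), 169–191.

[FP] A. T. H. Fung, J. Park, *Forbidden configurations and definite fillings of lens spaces*, arXiv:2601.11083.

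[GO] M. Golla, B. Owens, *The Farey tree and embeddings of lens spaces and rational balls in $\mathbb{CP}^2$*, arXiv:2512.09183.

[JPP] W. Jo, J. Park, K. Park, *On lens spaces bounding smooth 4-manifolds with $b_2=1$*, arXiv:2410.22719.

[L] P. Lisca, *Lens spaces, rational balls and the ribbon conjecture*, Geom. Topol. 11 (2007), 429–472.

[OS] B. Owens, F. Swenton, *An algorithm to find ribbon disks for alternating knots*, Exp. Math. (2024).

[P] J. Pila, *Density of integral and rational points on varieties*, Astérisque 228 (1995), 183–187.

[PP] P. Popescu-Pampu, *The geometry of continued fractions and the topology of surface singularities*, Adv. Stud. Pure Math. 46 (2007).

[R] O. Riemenschneider, *Deformationen von Quotientensingularitäten (nach zyklischen Gruppen)*, Math. Ann. 209 (1974), 211–248.

[S] H. Sasahira, *Instanton Floer homology for lens spaces*, arXiv preprint, September 2010.

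[TY] M. Tange, Y. Yamada, *Four-dimensional manifolds constructed by lens space surgeries along torus knots*, J. Knot Theory Ramifications 21 (2012).
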